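\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Robust Geometric Spanners from Yao Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A geometric spanner is robust if the failure of a few vertices leaves
  short paths between all but a few of the others. Bose, Dujmovi\'c, Morin,
  and Smid proved that every set of $n$ points in $\R^d$ has an
  $O(kf(k))$-robust $t$-spanner with $O(nf^*(n))$ edges, where $f^*(n)$
  counts the iterations of $f$ needed to reach $n$. Their proof rests on
  dumbbell trees. We give a short proof from first principles, in which the
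  spanner is a union of Yao graphs on greedily chosen subsets. The same
  proof gives $O(k^2\log^{1+\delta}(2k))$-robust spanners with $O(n)$ edges,
  for every $\delta>0$. In particular, the superlinear lower bound that
  Bose et al.\ state for every robustness function does not hold in that
  generality, and we give a corrected bound.
\end{abstract}

\noindent\textbf{Key words.} spanners, robustness, fault-tolerance, Yao graphs

\section{Introduction}

In a network with few links, some nodes have few neighbours and can be cut
off by a small number of failures. The most a designer can ask of such a
network is that the damage be contained: a few failures should affect only
a few nodes, and all the other nodes should still be joined by nearly
direct routes. Bose, Dujmovi\'c, Morin, and Smid \cite{bdms} formalized this
requirement and showed that, in any fixed dimension, it can be met with a
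near-linear number of edges. The purpose of this paper is to give an
elementary proof of their theorem.

\subsection{Robustness}

Throughout, $V$ is a set of $n$ points in $\R^d$, $\|xy\|$ is the Euclidean
distance from $x$ to $y$, and logarithms are binary. For a graph $G$ on $V$,
we write $\|xy\|_G$ for the least Euclidean length of a path from $x$ to $y$
in $G$, or $\infty$ if there is none. We call $G$ a \emph{$t$-spanner of}
$W\subseteq V$ if $\|xy\|_G\le t\|xy\|$ for all $x,y\in W$.

Let $G\setminus S$ be the graph left after deleting a set $S\subseteq V$ of
\emph{faulty} vertices. Following \cite{bdms}, $G$ is an
\emph{$f(k)$-robust $t$-spanner} if each $S\subseteq V$ is contained in a set
$S^+$ of at most $f(|S|)$ vertices for which $G\setminus S$ is a $t$-spanner
of $V\setminus S^+$. The parameters $d$ and $t$ and the function $f$ are
fixed, and constants in asymptotic notation may depend on them.

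\subsection{Robustness from Trees and Expanders}

The proof in \cite{bdms} starts from binary dumbbell trees \cite{admss}.
These are $O(1)$ trees, each using every point at most twice, such that every
pair of points has a short path in one of them. It cuts the trees into small
pieces with separators and builds a fault-tolerant spanner on the separator
vertices. Most of the difficulty lies in the existence of dumbbell trees,
which depends on the well-separated pair decomposition and occupies a chapter
of the book by Narasimhan and Smid \cite[Chapter~11]{ns}. Bartal, Fandina,
and Neiman \cite{bfn} found a simpler family of trees, but in theirs a point
can have unbounded degree, so one failure can touch many pieces. Chang et al.\
\cite{cclmst} obtain bounded degree by combining shifted quadtrees, strip
partitions, and a degree-reduction procedure.

Later work on robustness has concentrated on $f(k)=(1+\delta)k$. Buchin,
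Har-Peled, and Ol\'ah \cite{bho-day} achieve this with
$O(n\log n(\log\log n)^6)$ edges, using expanders and locality-sensitive
orderings \cite{chj}. Bose, Carmi, Dujmovi\'c, and Morin \cite{bcdm} achieve
it with $O(n\log^2n\log\log n)$ edges, using expanders and well-separated
pairs. These graphs are more robust than those of \cite{bdms}, but their size
bounds are larger, so neither result implies the theorem considered here.

\subsection{Robustness from Cones}

Our proof uses no trees, separators, pair decompositions, orderings,
expanders, or randomness, and it invokes no earlier theorem. Its only
geometric inputs are the triangle inequality and the fact that a ball can be
covered by a constant number of much smaller sets.

Several of its ideas are borrowed. From \cite{bdms} we keep the plan of
adding, for each of a few values of $q$, a spanner that tolerates about $q$
faults on about $n/q$ of the points. Joining a point to its nearest neighbour
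in each cone goes back to Yao \cite{yao}; the spanner analysis of such graphs
is classical \cite{kg,ns}; and Lukovszki \cite{luk} obtained fault-tolerance
by taking several neighbours per cone. Arya, Mount, and Smid \cite{ams}
layered cone graphs on smaller and smaller subsets. Our greedy grouping of
the points is a variant of the quorum clustering of Carmi et al.\
\cite{cdhks}; see also \cite{hk}.

Two short lemmas take the place of dumbbell trees. Lemma~\ref{lem:hubs} finds
$O(n/m)$ \emph{hubs} such that, from any point and for all but $O(m)$
destinations, some hub is on the way. Lemma~\ref{lem:route} applies this
\emph{at the faulty points}: it follows a path that jumps to a hub whenever
it meets a fault, and keeps only the part after the last jump.

\subsection{Overview of Results}

Theorem~\ref{thm:main} is the main theorem of \cite[Section~3]{bdms}, for all
$d$, $t$, and $f$ covered there: $O(kf(k))$-robust $t$-spanners with
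$O(nf^*(n))$ edges exist. For example, $f(k)=2k$ gives $O(k^2)$-robustness
with $O(n\log n)$ edges.

A different choice of parameters gives $O(k^2\log^{1+\delta}(2k))$-robustness
with $O(n)$ edges (Corollary~\ref{cor:linear}). This contradicts the claim in
\cite[Section~2.3.2]{bdms} that $f(k)$-robust spanners of $\{1,\ldots,n\}$
need $\Omega(nf^*(n))$ edges. We therefore also give a counterexample to that
claim that can be checked on its own, together with a lower bound that is
valid.

Section~\ref{sec:one-d} treats the line, where it illustrates the
construction and deals with the lower bound. Section~\ref{sec:d-d} contains
the entire proof of the main theorem and does not depend on
Section~\ref{sec:one-d}. Section~\ref{sec:summary} lists open problems.

\section{One-Dimensional Point Sets}
\label{sec:one-d}

On a line, every $m$th point can serve as a hub. We begin with this case
because it shows the shape of the paths used later.

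\subsection{An $O(k^3)$-robust spanner with $O(n)$ edges}

The following graph is a deterministic version of one that Buchin, Har-Peled,
and Ol\'ah \cite{bho-some} analyze for failures chosen without knowledge of
the edges. Here the failures are arbitrary.

\begin{prop}\label{prop:line}
  Every set of $n$ real numbers has an $8k^3$-robust $1$-spanner with at
  most $2n$ edges.
\end{prop}

\begin{proof}
  We look for monotone paths, so we may assume that $V=\{1,\ldots,n\}$. For
  each $i\ge0$, let $X_i$ consist of the multiples of $4^i$ in $V$, and join
  each point of $X_i$ to the next $2^i$ points of $X_i$, as far as they exist.
  This makes at most $\sum_i n/2^i=2n$ edges, including all edges of length~1.

  Given $S$ of size $k\ge1$, choose $i$ with $k<2^i\le 2k$. Let $S^+$ contain
  the points at distance less than $4^i$ from $S$, so that
  $|S^+|\le 2k\cdot 4^i\le 8k^3$. Let $x<y$ be outside $S^+$. If $y-x<4^i$,
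  then the path of unit edges from $x$ to $y$ avoids $S$. Otherwise, let $x'$
  and $y'$ be the first and last points of $X_i$ in $[x,y]$. The paths of unit
  edges from $x$ to $x'$ and from $y'$ to $y$ avoid $S$. Consecutive points of
  $X_i\setminus S$ are adjacent because $k<2^i$, so $G\setminus S$ also has a
  monotone path from $x'$ to $y'$.
\end{proof}

\subsection{Lower Bounds}

For $f(k)=8k^3$, the general lower bound of \cite[Section~2.3.2]{bdms} would
require $\Omega(n\log\log n)$ edges, so Proposition~\ref{prop:line} refutes
it. The cut argument behind that bound finds $\Omega(k)$ edges of length
$O(f(k))$ across each position. Since one such edge can cross $\Theta(f(k))$
positions, this accounts for only $\Omega(nk/f(k))$ distinct edges, whereas
$\Omega(n)$ are claimed. The two agree when $f$ is linear, and the
$\Omega(n\log n)$ bound of \cite[Section~2.3.1]{bdms} is unaffected. With the
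count corrected, the same cut argument gives the following.

\begin{prop}\label{prop:lower}
  Let $h=\lfloor n/4\rfloor$ and $K=\{k\in\{1,\ldots,n\}:f(k)<h\}$. Every
  $f(k)$-robust $t$-spanner of $\{1,\ldots,n\}$ has at least
  $\frac{n}{6t}\sum_{k\in K}1/f(k)$ edges.
\end{prop}

\begin{proof}
  Say that an edge $xy$ \emph{crosses} the integer $i$ if $x\le i<y$. Let
  $h\le i\le n-h$ and $k\in K$, and suppose that fewer than $k$ edges of
  length at most $3tf(k)$ cross $i$. Let $S$ be a set of $k$ vertices that
  includes their left endpoints. Since $|S^+|\le f(k)<h$, there are vertices
  $u\le i<w$ outside $S^+$ with $w-u\le 2f(k)+1\le 3f(k)$. Every surviving
  path from $u$ to $w$ has an edge longer than $3tf(k)$, a contradiction.

  Thus the $k$th shortest edge crossing $i$ has length at most $3tf(k)$, and
  the reciprocals of the lengths of the edges crossing $i$ add up to at least
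  $\sum_{k\in K}1/(3tf(k))$. Sum this over the at least $n/2$ choices of $i$.
  An edge of length $\ell$ crosses $\ell$ integers, so it contributes at most
  1 to the total.
\end{proof}

A superlinear number of edges is therefore needed whenever $\sum_k1/f(k)$
diverges.

\section{Higher Dimensions}
\label{sec:d-d}

Fix $d\ge1$ and $t>1$. Set $\tau=t^{1/3}$, and choose $\eps>0$ so small that
\begin{equation}\label{eq:eps}
   \tau(1-2\eps)>1+\eps \enspace .
\end{equation}
We call a point $v$ a \emph{step from $p$ toward $x$} if
\[
   \|pv\|<\tau\bigl(\|px\|-\|vx\|\bigr) \enspace ,
\]
that is, if moving from $p$ to $v$ costs less than $\tau$ times the progress
made. If $p\ne x$, then $x$ itself is a step from $p$ toward $x$; if $p=x$,
then there is no step. Each step strictly reduces the distance to $x$. Hence,
a walk in $V$ that starts at $p$, and takes a step toward $x$ whenever it is
not at $x$, must reach $x$. By telescoping, its length is at most
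$\tau\|px\|$.

\subsection{Yao Graphs}

Partition the unit sphere into $c=O(1)$ sets of diameter at most $\eps$. For
any point $p$, this partitions $\R^d\setminus\{p\}$, by direction, into $c$
\emph{cones at $p$}. If $v$ and $x$ lie in one cone at $p$ and
$\|pv\|\le\|px\|$, then
\begin{equation}\label{eq:cone}
   \|px\|-\|vx\|\ge(1-\eps)\|pv\| \enspace .
\end{equation}
Indeed, the point $w$ of the segment $px$ with $\|pw\|=\|pv\|$ has
$\|vw\|\le\eps\|pv\|$ and $\|wx\|=\|px\|-\|pv\|$. By \eqref{eq:eps} and
\eqref{eq:cone}, such a $v$ is a step from $p$ toward $x$.

For $X\subseteq V$ and an integer $q\ge1$, the \emph{Yao graph} $Y_q(X)$
joins each $p\in X$ to the $q$ nearest points of $X$ in each cone at $p$, or
to all of them if there are fewer than $q$. Ties are broken arbitrarily. This
graph has at most $cq|X|$ edges, and it has the following standard property.

\begin{lem}\label{lem:yao}
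  Let $|S|<q$. For any distinct $p,x\in X\setminus S$, some neighbour of $p$
  in $Y_q(X)\setminus S$ is a step from $p$ toward $x$. Consequently,
  $Y_q(X)\setminus S$ is a $\tau$-spanner of $X\setminus S$.
\end{lem}

\begin{proof}
  If $p$ is adjacent to $x$, take $x$. Otherwise, $p$ has $q$ neighbours in
  the cone containing $x$ that are no farther from $p$ than $x$ is. All of
  them are steps, and one of them is outside $S$.
\end{proof}

\subsection{Hubs}

\begin{lem}\label{lem:hubs}
  For every integer $m\ge2$, there is a set $X_m\subseteq V$ of at most
  $(c+1)n/m$ \emph{hubs} such that, for every $s\in V$, the set
  \[
     U_m(s)=\{x\in V:\text{no hub is a step from $s$ toward $x$}\}
  \]
  has size $O(m)$.
\end{lem}

\begin{proof}
  As long as at least $m$ points of $V$ remain, remove a \emph{group} of $m$
  remaining points whose diameter is as small as possible. For each group,
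  of diameter $r$ say, pick any point $b$ in it and let $D$ be the closed ball
  with centre $b$ and radius $r/\eps^2$. The hubs contributed by this group
  are $b$ and, in each cone at $b$ that meets $V\setminus D$, a point of
  $V\setminus D$ nearest to $b$. There are at most $n/m$ groups, and each
  contributes at most $c+1$ hubs.

  Fix $s$ and write $U=U_m(s)$. If $U$ meets no group, then $|U|<m$.
  Otherwise, consider the first group that $U$ meets, with its $r$, $b$, and
  $D$, and let $z$ be a point of $U$ in this group.

  First, \emph{$\|sb\|\le r/\eps$.} If not, then $\|bz\|\le r<\eps\|sb\|$, so
  \[
     \|sz\|-\|bz\|\ge\|sb\|-2\|bz\|>(1-2\eps)\|sb\| \enspace .
  \]
  By \eqref{eq:eps}, the hub $b$ is then a step from $s$ toward $z$, contrary
  to $z\in U$.

  Second, \emph{$U\subseteq D$.} Let $x\in V\setminus D$, and let $v$ be the
  hub chosen in the cone at $b$ that contains $x$. Since $\|bv\|>r/\eps^2$, we
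  have $\|sb\|\le\eps\|bv\|$. Therefore $\|sv\|\le(1+\eps)\|bv\|$, while
  \eqref{eq:cone}, applied at $b$, gives
  \[
     \|sx\|-\|vx\|\ge\|bx\|-\|vx\|-\|sb\|\ge(1-2\eps)\|bv\| \enspace .
  \]
  By \eqref{eq:eps}, $v$ is a step from $s$ toward $x$, so $x\notin U$.

  Finally, cover $D$ by $\lceil 4\sqrt d/\eps^2\rceil^d=O(1)$ cubes of
  diameter $r/2$. All of $U$ was still available when our group was chosen,
  so the minimality of $r$ implies that each cube contains fewer than $m$
  points of $U$.
\end{proof}

\subsection{The Construction}

The next lemma handles all fault sets below a given size.

\begin{lem}\label{lem:route}
  Let $G$ contain $Y_1(V)$ and $Y_q(X_m)$, and let $S\subseteq V$ have size
  less than $q$. Then $S^+=\bigcup_{s\in S}U_m(s)$ contains $S$ and has size
  $O(m|S|)$, and $H=G\setminus S$ is a $t$-spanner of $V\setminus S^+$.
\end{lem}

\begin{proof}
  The first two assertions follow from $s\in U_m(s)$ and
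  Lemma~\ref{lem:hubs}. For the third, we claim that for all
  $p\in V\setminus S$ and $x\in V\setminus S^+$ there is a point
  $x'\in(X_m\cup\{p\})\setminus S$ with
  \begin{equation}\label{eq:walk}
     \|px'\|+\|x'x\|_H\le\tau\|px\| \enspace .
  \end{equation}
  Walk from $p$ to $x$ by steps, as follows. At a point $u\ne x$ outside $S$,
  step along an edge of $Y_1(V)$, whether or not it leads to a faulty point;
  Lemma~\ref{lem:yao}, applied with no faults, provides such an edge. At a
  point $u\in S$, step to a hub, whether or not an edge leads there; this is
  possible because $x\notin U_m(u)$. Let $x'$ be the point that follows the
  last faulty point of the walk, or $p$ if the walk avoids $S$. Then
  $x'\in(X_m\cup\{p\})\setminus S$. The part of the walk up to $x'$ has length
  at least $\|px'\|$, and the rest is a path in $H$. This proves
  \eqref{eq:walk}.

  Now let $x,y\in V\setminus S^+$. The claim, for a walk from $y$ to $x$,
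  gives $x'$ with $\|yx'\|+\|x'x\|_H\le\tau\|xy\|$. If $x'=y$, we are done.
  Otherwise $x'\in X_m\setminus S$, and the claim, for a walk from $x'$ to
  $y$, gives $y'\in X_m\setminus S$ with
  $\|x'y'\|+\|y'y\|_H\le\tau\|x'y\|$. Joining $x'$ to $y'$ in
  $Y_q(X_m)\setminus S$ by Lemma~\ref{lem:yao}, we obtain
  \begin{align*}
     \|xy\|_H &\le \|xx'\|_H+\tau\|x'y'\|+\|y'y\|_H\\
              &\le \|xx'\|_H+\tau^2\|x'y\|\\
              &\le \tau^3\|xy\| = t\|xy\| \enspace . \qedhere
  \end{align*}
\end{proof}

Let $k_0\ge1$ be a constant, and let $f$ be non-decreasing on $[k_0,\infty)$.
Assume that the iterates $k_{j+1}=f(k_j)$ increase to infinity, so that
\[
   f^*(n)=\max\{j:k_j\le n\}
\]
is defined for $n\ge k_0$. (In \cite{bdms}, $f$ is also required to be
convex; we do not need this.)

\begin{thm}\label{thm:main}
  For all constants $d\ge1$ and $t>1$, every set $V$ of $n$ points in $\R^d$
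  has an $O(kf(k))$-robust $t$-spanner with $O(nf^*(n))$ edges.
\end{thm}

\begin{proof}
  Put $q_j=\lfloor k_j\rfloor+1$ and
  \[
     G=Y_1(V)\cup\bigcup_{j=0}^{f^*(n)+1}Y_{q_j}(X_{q_j}) \enspace .
  \]
  Each graph in this union has at most $c(c+1)n$ edges. Given $S\subseteq V$
  of size $k$, let $j$ be the least index with $k\le k_j$. Then
  $j\le f^*(n)+1$ and $k<q_j$, so Lemma~\ref{lem:route} supplies a set $S^+$
  of size $O(kq_j)$. If $j=0$, this is $O(1)$. Otherwise $k_{j-1}<k$, so
  $q_j\le f(k_{j-1})+1\le f(k)+1$ and $|S^+|=O(kf(k))$.
\end{proof}

\begin{rem}
  As $t$ approaches 1, we can take $\eps=\Theta(t-1)$ and $c=O(\eps^{1-d})$.
  Using $X_{(c+1)q_j}$ in place of $X_{q_j}$ leaves at most $cn$ edges in each
  Yao graph, for a total of $O(nf^*(n)/\eps^{d-1})$. This changes only the
  constant, depending on $d$ and $t$, in the robustness bound.
\end{rem}

\subsection{Linear-Size Robust Spanners}

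Lemma~\ref{lem:route} does not require $m=q$. Letting $m$ grow slightly faster
than $q$ makes the higher levels of the construction cheaper than the lower
ones.

\begin{thm}\label{thm:sum}
  Let $d\ge1$ and $t>1$ be constants, and let $g:[1,\infty)\to[1,\infty)$ be
  non-decreasing. Every set of $n$ points in $\R^d$ has an
  $O(k^2g(k))$-robust $t$-spanner with
  $O\bigl(n+n\sum_{i=0}^{\lfloor\log n\rfloor}1/g(2^i)\bigr)$ edges.
\end{thm}

\begin{proof}
  Start with $Y_1(V)$ and, for each $i\in\{0,\ldots,\lfloor\log n\rfloor\}$,
  add $Y_q(X_m)$ with $q=2^{i+1}$ and $m=\lceil qg(2^i)\rceil$. This graph has
  at most $c(c+1)n/g(2^i)$ edges. For $k\ge1$ faults, apply
  Lemma~\ref{lem:route} at the level where $2^i\le k<2^{i+1}$. There,
  $m\le 2kg(k)+1$.
\end{proof}

The choices $g(k)=1$, $g(k)=\log(2k)$, and $g(k)=\log^{1+\delta}(2k)$ give the
following bounds.

\begin{cor}\label{cor:linear}
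  For all constants $d\ge1$, $t>1$, and $\delta>0$, every set of $n$ points in
  $\R^d$ has
  \begin{enumerate}
    \item an $O(k^2)$-robust $t$-spanner with $O(n\log n)$ edges;
    \item an $O(k^2\log(2k))$-robust $t$-spanner with $O(n\log\log n)$ edges;
      and
    \item an $O(k^2\log^{1+\delta}(2k))$-robust $t$-spanner with $O(n)$ edges.
  \end{enumerate}
\end{cor}

Part~1 is the bound of \cite{bdms}. Part~3 improves, in both robustness and
size, on the $O(k^{2+\delta})$-robust spanners with $O(n\log\log n)$ edges
obtained there.

\section{Summary}
\label{sec:summary}

A Yao graph on all the points, together with fault-tolerant Yao graphs on a
few sets of hubs, achieves the trade-off of Bose, Dujmovi\'c, Morin, and Smid
in every dimension. With slightly sparser sets of hubs, it is a robust spanner
of linear size.

\paragraph{Open problem: The threshold for linear size.}
By Proposition~\ref{prop:lower}, $f(k)$-robust spanners of linear size can
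exist for all point sets only if $\sum_k1/f(k)$ converges. When this series
converges and $f(k)/k$ is non-decreasing, Theorem~\ref{thm:sum} gives linear
size with robustness $O(kf(k))$. Can the extra factor of $k$ be removed?

\paragraph{Open problem: Induced spanners.}
The paths in Lemma~\ref{lem:route} avoid $S$, but they may use other vertices
of $S^+$, as do the $d$-dimensional paths in \cite{bdms}. Can the hubs and
$S^+$ be chosen, within the same bounds, so that $G\setminus S^+$ is itself a
$t$-spanner?

\end{document}
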